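\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[bookmarks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\numberwithin{equation}{section}

\newcommand{\bR}{\mathbb R}
\newcommand{\cU}{\mathcal U}
\newcommand{\sgn}{\operatorname{sgn}}

\title[A sum of squares]{A sum of squares for a nonlocal transport}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short real-variable proof of the blow-up theorems of Li and Rodrigo for a one dimensional transport equation with nonlocal velocity. It rests on one observation: for even functions the weighted nonlinear term is a sum of squares, provided that the logarithmic slope of the weight stays between two constants. The dissipative Hilbert model and all the $\alpha$-models are treated at once. A power weight gives the C\'ordoba--C\'ordoba--Fontelos inequality with the constant of Li and Rodrigo, for functions that need not be monotone.
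\end{abstract}

\maketitle

\section{Introduction and main results}

This note concerns the Cauchy problem
\begin{align}\label{eq}
\begin{cases}
\theta_t+(\cU\theta)\,\theta_x=-\kappa\Lambda^\gamma\theta,\qquad t>0,\ x\in\bR,\\
\theta|_{t=0}=\theta_0,
\end{cases}
\end{align}
where $\cU=\Lambda^{-\alpha}\partial_x$ and $\Lambda^s$ is the Fourier multiplier $|\xi|^s$. Throughout, $0<\alpha<2$, $0<\gamma<1$ and $\kappa\ge0$. In physical space,
\begin{align}
\cU g(x)&=c_\alpha\int_0^\infty\bigl(g(x+r)-g(x-r)\bigr)\,r^{\alpha-2}\,dr,\label{U}\\
\Lambda^\gamma g(x)&=d_\gamma\int_{\bR}\frac{\sgn(x-y)}{|x-y|^\gamma}\,g'(y)\,dy,\label{Lam}
\end{align}
with $c_\alpha,d_\gamma>0$. The second formula is the usual singular integral for $\Lambda^\gamma$, integrated by parts. For $\alpha=1$ we have $c_1=1/\pi$ and $\cU=-\mathcal H$, where $\mathcal H$ is the Hilbert transform.

We call a solution smooth on $[0,T)$ if $\theta,\theta_x,\theta_{xx},\theta_t,\theta_{xt}$ are continuous and bounded on $[0,T']\times\bR$ for each $T'<T$, and $\theta_x(t,\cdot)\in L^1$. The last property is propagated because $\theta_x$ solves a continuity equation, with diffusion if $\kappa>0$. We take the standard local theory for granted (see \cite{Chae,Dong08} and \cite[Section 5]{LR20}): an even Schwartz datum generates a smooth local solution, which stays even and satisfies
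\begin{align}\label{max}
\|\theta(t,\cdot)\|_\infty\le\|\theta_0\|_\infty .
\end{align}

For $\alpha=1$ and $\kappa=0$, finite time blow-up was discovered by C\'ordoba, C\'ordoba and Fontelos \cite{CCF05}. They followed a weighted integral of $\theta(t,0)-\theta(t,x)$, and used the Mellin transform to prove that even functions satisfy
\begin{align}\label{CCF}
-\int_0^\infty\frac{\mathcal Hg(x)\,g'(x)}{x^{1+\delta}}\,dx\ge C_\delta\int_0^\infty\frac{(g(x)-g(0))^2}{x^{2+\delta}}\,dx,\qquad -1<\delta<1 .
\end{align}
Dissipation of order $\gamma<\frac12$ was added in \cite{LR08}. The range $\frac12\le\gamma<1$ is listed as open in \cite{Z26} and is not addressed here. Kiselev \cite{K10} found a real-variable argument for functions monotone on $(0,\infty)$. Silvestre and Vicol \cite{SV16} gave four proofs of inviscid blow-up, one of which allows dissipation when the data are monotone. Dong \cite{Dong14} extended \eqref{CCF} to all $\alpha$ and all dimensions. He expanded the kernel in a power series with positive coefficients and took the Mellin transform of each term.

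Li and Rodrigo \cite{LR20} obtained \eqref{CCF} for monotone $g$, with $C_\delta=\frac{(1+\delta)^2}{\pi(3+\delta)}$, from a pointwise bound on $\mathcal Hg$ and Hardy's inequality. By a different method they proved that every even Schwartz datum with
\begin{align}\label{data}
\int_0^\infty\frac{\theta_0(0)-\theta_0(x)}{x}\,e^{-x}\,dx\ge A\,(\|\theta_0\|_\infty+1),
\end{align}
for a suitable constant $A$, leads to blow-up in two cases: $\alpha=\kappa=1$ with $\gamma<\frac12$ \cite[Theorem 4.5]{LR20}, and $\kappa=0$ with $0<\alpha<2$ \cite[Theorem 5.4]{LR20}. That method integrates by parts against a singular kernel and checks the sign of a second derivative. The errors caused by $e^{-x}$, and the dissipation, are then estimated region by region. Zhang \cite{Z24a,Z24b,Z26} has carried the same scheme to higher dimensions and related models.

Here all three results are derived from one inequality, Proposition \ref{main}. We take the series expansion from Dong. We take from Li and Rodrigo the idea of keeping only its first term and applying Hardy's inequality. The new step is to discard the other terms because they are \emph{integrals of squares}, by the classical positivity of the kernel $\min(s,t)$. This needs neither the Mellin transform nor a sign for $g'$, and the weight need not be a power. We may therefore use a weight that behaves like $1/x$ at the origin, as \eqref{data} requires, and is integrable at infinity, without creating any error term in the nonlinear estimate. (A weight with two power regimes also appears in \cite{SV16}, for monotone solutions.)

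In Section 2 we prove the weighted inequality and deduce \eqref{CCF}. In Section 3 we show that \eqref{data} forces blow-up whenever $\gamma<1-\frac\alpha2$, which contains both theorems of \cite{LR20}. This range of $\gamma$ is the one found in \cite[Remark 1.4]{Dong14} and \cite{Z24b}.

\section{Even functions for dimension $n=1$}

In this section and the next, $g$ is an even $C^1$ function on $\bR$ with $g'\in L^1\cap L^\infty$. We begin with the classical fact mentioned above.

\begin{lem}\label{min}
Let $\varphi\ge0$ and $h$ be measurable on $(0,\infty)$. If $h$ has one sign, or if the left side converges absolutely, then
\begin{align*}
\int_0^\infty\!\!\int_0^\infty\min\bigl(\varphi(x),\varphi(y)\bigr)\,h(x)h(y)\,dx\,dy=\int_0^\infty\Bigl(\int_{\{\varphi>\lambda\}}h\Bigr)^2d\lambda .
\end{align*}
\end{lem}

\begin{proof}
Insert $\min(s,t)=\int_0^\infty 1_{s>\lambda}1_{t>\lambda}\,d\lambda$ and exchange the integrals.
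\end{proof}

\begin{lem}\label{ker}
For $x>0$ we have $\cU g(x)=\int_0^\infty K(x,y)g'(y)\,dy$, where $K$ is symmetric and
\begin{align}\label{series}
K(x,y)=\sum_{m=1,3,5,\dots}b_m\,y^m x^{\alpha-1-m}\quad(0<y<x),\qquad b_1=2c_\alpha,\quad b_m>0 .
\end{align}
If $g'$ is Lipschitz, then $\int_0^\infty K(x,y)|g'(y)|\,dy\le C_g\,x$.
\end{lem}

\begin{proof}
By evenness, $g(x+r)-g(x-r)=\int_{|x-r|}^{x+r}g'(y)\,dy$. The condition $|x-r|<y<x+r$ is equivalent to $|x-y|<r<x+y$, so \eqref{U} gives the formula with
\begin{align*}
K(x,y)=c_\alpha\int_{|x-y|}^{x+y}r^{\alpha-2}\,dr .
\end{align*}
For $y<x$ this equals $c_\alpha x^{\alpha-2}\int_{-y}^y(1-s/x)^{\alpha-2}ds$. Since $\alpha<2$, the binomial series of the integrand has positive coefficients, and \eqref{series} follows.

It remains to bound $\int_0^\infty r^{\alpha-2}\int_{|x-r|}^{x+r}|g'(y)|\,dy\,dr$, which also justifies the exchange of integrals. The range $r>1$ contributes at most $2x\|g'\|_1$. For $r<1$ the inner integral is at most $2r\|g'\|_\infty$. If $g'$ is Lipschitz, then $|g'(y)|\le Ly$ and the inner integral is at most $2Lxr$.
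\end{proof}

\begin{prop}[A sum of squares]\label{main}
Let $a>0$, and let $w$ be a positive $C^1$ function on $(0,\infty)$ with
\begin{align}\label{slope}
\alpha-1+2a\le-\frac{xw'(x)}{w(x)}\le3-\alpha .
\end{align}
Suppose either that $g$ is monotone on $(0,\infty)$, or that $g'$ is Lipschitz and $\int_0^\infty xw\,|g'|\,dx<\infty$. Then
\begin{align*}
\int_0^\infty(\cU g)\,g'\,w\,dx\ge\frac{2c_\alpha a^2}{1+a}\int_0^\infty(g(x)-g(0))^2\,x^{\alpha-2}\,w\,dx .
\end{align*}
\end{prop}

\begin{proof}
By Lemma \ref{ker}, the integrand $K(x,y)w(x)g'(x)g'(y)$ is either nonnegative or absolutely integrable on $(0,\infty)^2$. As $b_m>0$, we may expand term by term. The left side becomes $\sum_m b_m(I_m^-+I_m^+)$, where
\begin{align*}
I_m^-&=\iint_{0<y<x}w(x)\,y^mx^{\alpha-1-m}g'(x)g'(y)\,dx\,dy,\\
I_m^+&=\iint_{0<x<y}w(x)\,x^my^{\alpha-1-m}g'(x)g'(y)\,dx\,dy .
\end{align*}
Both integrands have the form $\varphi(x)h(x)h(y)$:
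\begin{align*}
\text{in }I_m^-:&\qquad\varphi=x^{\alpha-1-2m}w,\qquad h=x^mg';\\
\text{in }I_m^+:&\qquad\varphi=x^{2m+1-\alpha}w,\qquad h=x^{\alpha-1-m}g' .
\end{align*}
By \eqref{slope}, the first $\varphi$ is decreasing and the second is nondecreasing. In both cases $\varphi(x)=\min(\varphi(x),\varphi(y))$ on the domain of integration. Thus $I_m^\pm$ is one half of the symmetric integral in Lemma \ref{min}, and $I_m^\pm\ge0$.

We keep only $I_1^-$. Here $\varphi=x^{\alpha-3}w$ satisfies $-x\varphi'\ge2(1+a)\varphi$, so it decreases from $\infty$ to $0$. Set
\begin{align*}
P(x)=\frac1x\int_0^xy\,g'(y)\,dy,\qquad\|P\|^2=\int_0^\infty P^2x^{\alpha-2}w\,dx .
\end{align*}
The substitution $\lambda=\varphi(x)$ in Lemma \ref{min} gives
\begin{align}\label{first}
I_1^-=\frac12\int_0^\infty(xP)^2(-\varphi')\,dx\ge(1+a)\|P\|^2 .
\end{align}

We finish with the usual proof of Hardy's inequality. Since $P(0+)=0$ and $g'=P'+P/x$,
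\begin{align*}
g(x)-g(0)=P(x)+\int_0^1P(tx)\,\frac{dt}t .
\end{align*}
For $0<t<1$, \eqref{slope} gives $w(x/t)\le t^{\alpha-1+2a}w(x)$, and hence $\|P(t\,\cdot)\|\le t^a\|P\|$. By Minkowski's inequality, $\|g-g(0)\|\le(1+\frac1a)\|P\|$. Together with \eqref{first} and $b_1=2c_\alpha$, this is the claim.
\end{proof}

\begin{cor}\label{corCCF}
Let $-1<\delta\le1$. If $g$ is monotone on $(0,\infty)$, or is any even Schwartz function, then \eqref{CCF} holds with $C_\delta=\frac{(1+\delta)^2}{\pi(3+\delta)}$.
\end{cor}

\begin{proof}
Take $\alpha=1$, $w=x^{-1-\delta}$ and $a=\frac{1+\delta}2$.
\end{proof}

The monotone case contains \cite[Lemma 2.4]{LR20}, with the same constant.

\section{A short proof of blow-up}

Assume from now on that $0<\gamma<1-\frac\alpha2$. Let $\beta$ be the midpoint of $(\gamma,1-\frac\alpha2)$, and put
\begin{align*}
w(x)=\frac1{x(1+x)^{2-\alpha}} .
\end{align*}
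Then $-xw'/w=1+(2-\alpha)\frac x{1+x}$, so \eqref{slope} holds with $a=1-\frac\alpha2$. Also
\begin{align}\label{wb}
w(x)\le x^{-1-\varepsilon}\qquad\text{for all }x>0\text{ and }0\le\varepsilon\le2-\alpha .
\end{align}
The positive constants $c,C$ below depend only on $\alpha,\gamma,\kappa$. The dissipation is controlled by scaling.

\begin{lem}\label{diss}
We have
\begin{align*}
\Bigl|\int_0^\infty\bigl(\Lambda^\gamma g(x)-\Lambda^\gamma g(0)\bigr)w(x)\,dx\Bigr|\le C\int_0^\infty\frac{|g(x)-g(0)|}{x^{1+\beta}}\,dx .
\end{align*}
\end{lem}

\begin{proof}
In \eqref{Lam}, use that $g'$ is odd and put $y=xz$. This gives
\begin{gather*}
\Lambda^\gamma g(x)-\Lambda^\gamma g(0)=d_\gamma\,x^{1-\gamma}\int_0^\infty k(z)\,g'(xz)\,dz,\\
k(z)=\frac{\sgn(1-z)}{|1-z|^\gamma}-\frac1{(1+z)^\gamma}+\frac2{z^\gamma}.
\end{gather*}
The function $k$ is integrable near $z=1$. It is $O(z^{-\gamma})$ at $0$ and $O(z^{-\gamma-2})$ at infinity. Hence $\int_0^\infty|k(z)|z^{\beta-1}dz<\infty$.

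Let $v=x^{1-\gamma}w$. By \eqref{wb}, $v\le x^{-\beta}$ and $|v'|\le3v/x\le3x^{-1-\beta}$. The first bound gives $\int_0^\infty v(x)|g'(xz)|\,dx\le z^{\beta-1}\int_0^\infty y^{-\beta}|g'|\,dy$, so we may integrate in $x$ first. The second bound gives
\begin{align*}
\Bigl|\int_0^\infty v(x)g'(xz)\,dx\Bigr|
&=\frac1z\Bigl|\int_0^\infty v'(x)\bigl(g(xz)-g(0)\bigr)dx\Bigr|\\
&\le3z^{\beta-1}\int_0^\infty\frac{|g(y)-g(0)|}{y^{1+\beta}}\,dy .
\end{align*}
Now integrate against $|k(z)|\,dz$.
\end{proof}

\begin{thm}\label{blow}
Let $0<\alpha<2$, $0<\gamma<1-\frac\alpha2$ and $\kappa\ge0$. There is a constant $A=A(\alpha,\gamma,\kappa)>0$ such that, for every even Schwartz function $\theta_0$ satisfying \eqref{data}, the smooth solution of \eqref{eq} blows up in finite time.
\end{thm}

\begin{proof}
Let $\theta$ be smooth on $[0,T)$. Write $M=\|\theta_0\|_\infty$, $f=\theta(t,0)-\theta(t,x)$, and
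\begin{align*}
J(t)=\int_0^\infty f\,w\,dx,\qquad N(t)=\int_0^\infty\frac{|f|}{x^{1+\beta}}\,dx .
\end{align*}
Both are finite, and $|J|\le N$ by \eqref{wb}. We may differentiate $J$ under the integral sign, since $f_t=O(\min(x,1))$. As $\theta_x(t,0)=0$,
\begin{align*}
J'=\int_0^\infty(\cU\theta)\,\theta_x\,w\,dx+\kappa\int_0^\infty\bigl(\Lambda^\gamma\theta(t,x)-\Lambda^\gamma\theta(t,0)\bigr)w\,dx .
\end{align*}
Proposition \ref{main} applies because $xw\le1$ and $\theta_x\in L^1$. Combined with Lemma \ref{diss}, it yields
\begin{align*}
J'\ge c\int_0^1f^2x^{\alpha-3}\,dx-CN .
\end{align*}
By \eqref{max} and the Cauchy--Schwarz inequality,
\begin{align*}
N\le\Bigl(\int_0^1f^2x^{\alpha-3}\,dx\Bigr)^{1/2}\Bigl(\int_0^1x^{1-\alpha-2\beta}\,dx\Bigr)^{1/2}+\frac{2M}\beta,
\end{align*}
and the last integral is finite because $\beta<1-\frac\alpha2$. Therefore
\begin{align*}
J'\ge cN^2-CM^2-CN\ge c_0J^2-C_0(M+1)^2
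\end{align*}
for some $c_0,C_0>0$ depending only on $\alpha,\gamma,\kappa$.

Finally, $w-e^{-x}/x\in L^1(0,\infty)$, so \eqref{data} implies $J(0)\ge(A-C)(M+1)$. Choose $A$ with $A-C\ge\sqrt{2C_0/c_0}$. Then $J$ increases and $J'\ge\frac{c_0}2J^2$ on $[0,T)$. This forces $T\le2/(c_0J(0))$.
\end{proof}

\begin{rem*}
For $\alpha=\kappa=1$ this is \cite[Theorem 4.5]{LR20}, with $A$ depending only on $\gamma\in(0,\frac12)$. For $\kappa=0$ one may fix $\gamma=\frac12-\frac\alpha4$. Then $A$ depends only on $\alpha$, and we obtain \cite[Theorem 5.4]{LR20} for all $0<\alpha<2$.
\end{rem*}

\end{document}
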